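# Output from an atom laser at intermediate coupling: effective equation and dark states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We eliminate the untrapped states from the three-dimensional coupled Gross-Pitaevskii equations (GPE) of an $F=1$ rf atom laser. In the limit of large gravitational sag, the condensate is proved to obey a single GPE with the complex Coulomb potential $\lambda/(z-z_0+i0)$. No expansion in the coupling $\lambda$ or in the interaction is made. This equation has states that do not decay. For the ideal gas we find all of them, together with the fraction of atoms that stays in the trap. They suggest an explanation for the bump that Schneider and Schenzle found in their outcoupling spectrum.

An rf field turns a trapped Bose condensate into a source of coherent atomic beams [1,2], and coupled GPEs are the standard description of this process [3]. Schneider and Schenzle [4] integrated a 1D version of these equations and found qualitative agreement with experiment. They asked for an analytical treatment of intermediate couplings, and they reported a bump in their $F=1$ spectrum that they could not explain.

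The two extreme regimes are well understood. For weak coupling, the golden rule gives the output rate [5], also in 3D with gravity [6,7]. Strong pulses were treated in [8], and strong continuous coupling traps atoms in dressed states [9]. The onset of this shutdown has been estimated from Landau-Zener arguments [10], and the decay of single dressed levels has been calculated [11]. Between the extremes, work on the dynamics of the condensate has relied on numerical integration [4,12,13].

In the following, we derive a closed equation for this range. It holds in 3D and includes the interaction, the depletion and the motion of the condensate. Its singular potential is known from Budden's theory of radio-wave absorption [14]. We are not aware of an earlier derivation for the atom laser.

## I. Theory of the effective Gross-Pitaevskii equation

We use oscillator units of the vertical motion. The $z$-axis points downwards from the center of the sagged cloud, and $G=z_{\rm sag}/a_z$ is the sag. Up to a constant energy, the $F=1$ equations of [4] are

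$$i\partial_t\psi_m=\Big(-\tfrac12\nabla^2-mV-(m+1)G(z-z_0)+U|\psi|^2\Big)\psi_m+\kappa\sum_{m'=m\pm1}\psi_{m'} .\tag{1}$$

Here $m=-1,0,1$, $|\psi|^2=\sum_m|\psi_m|^2$ and $U\ge0$. The trap potential is $V=V_\perp(x,y)+z^2/2$ with harmonic $V_\perp$. We express the Rabi frequency $\Omega$ and the detuning $\Delta$ through $\lambda>0$ and $z_0$:

$$\kappa=\sqrt2\,\Omega,\qquad \lambda=\kappa^2/G,\qquad \Delta=G^2/2+Gz_0 .\tag{2}$$

The rf field is switched on suddenly, with $\psi(0)=(\varphi_0,0,0)$. The normalized function $\varphi_0$ is smooth and rapidly decreasing, for example the condensate ground state.

We let $G\to\infty$ at fixed $\lambda$, $z_0$, $U$ and $\varphi_0$. The Rabi frequency is then far above the trap frequency, and the condensate can be depleted within one trap period. Formally, the $m=0$ equation gives $\psi_0\simeq\kappa\psi_{-1}/[G(z-z_0)+i0]$. This suggests

$$i\partial_t\varphi=\Big(-\tfrac12\nabla^2+V+U|\varphi|^2+\frac{\lambda}{z-z_0+i0}\Big)\varphi,\qquad\varphi(0)=\varphi_0 ,\tag{3}$$

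where $1/(z+i0)={\rm P}(1/z)-i\pi\delta(z)$. Our main result, proved in the Appendix, makes this precise. Let $H_0=-\nabla^2/2+V$, and let $X$ be the domain of $H_0^{3/8}$.

**Theorem.** *Equation (3) has a unique locally (in time) bounded solution, continuous in $X$, on a maximal interval $[0,T_*)$ with $T_*>0$. The time $T_*$ is infinite unless the peak density of $\varphi$ becomes unbounded, and it is infinite for $U=0$. For every $T<T_*$,*

$$\sup_{t\le T}\Big(\|\psi_{-1}-\varphi\|_{L^2}+\|\psi_{-1}-\varphi\|_{L^\infty}+\|\psi_0\|_{L^\infty}+\|\psi_1\|_{L^\infty}\Big)\to0\qquad(G\to\infty).$$

*The same holds for the 1D model, and for the two-level model without $m=1$.*

In particular, the trapped fraction converges to $N(t)=\|\varphi(t)\|^2$, which obeys

$$\dot N=-2\pi\lambda\int|\varphi(x,y,z_0,t)|^2\,dx\,dy .\tag{4}$$

Inserting the undisturbed condensate in (4) gives the local golden-rule rate of [5,6]. At finite $\lambda$, the distortion of $\varphi$ has to be kept.

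Is the outcoupler then just an absorbing sheet, as in models of localized loss [15]? It is not, because the real part of the potential is of the same order as the imaginary part. Atoms below the resonance plane are repelled from it, while atoms above are drawn into it. The next section shows that this changes the yield qualitatively.

## II. Analytical results

We begin with $U=0$. The transverse motion separates, and the vertical motion is generated by

$$L=-\tfrac12\partial_z^2+\tfrac12z^2+\frac{\lambda}{z-z_0+i0}.$$

By Eq. (A7) below, the last term is an infinitesimal form perturbation of the oscillator. Hence $L$ has compact resolvent and generates a contraction semigroup. We call an eigenstate with real energy *dark*.

For such semigroups, the Hilbert space is the orthogonal sum of the span of the dark states and a subspace on which the evolution tends to zero (Jacobs-de Leeuw-Glicksberg theorem [16]). With $h_k$ the oscillator eigenfunctions and $\varphi_0=h_0$, this gives

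$$N(\infty)=\sum_{\text{normalized dark }\phi}|\langle\phi,h_0\rangle|^2 .\tag{5}$$

*Dark states occur only at the energies $n+\frac12$, $n\ge1$. The $n$-th one exists if and only if $z_0$ is an eigenvalue of the symmetric tridiagonal $n\times n$ matrix*

$$J_{kk}=-\frac{\lambda}{n-k},\qquad J_{k-1,k}=\sqrt{k/2}\qquad(\text{indices }0,\dots,n-1).\tag{6}$$

To prove this, let $L\phi=E\phi$ with real $E$. Equation (4) forces $\phi(z_0)=0$. By Hardy's inequality, $\phi/(z-z_0)$ is then square integrable, so $\phi'$ is continuous. The point $z_0$ is a regular singular point with exponents $0$ and $1$. On both sides, $\phi$ must therefore be the same multiple of the solution with exponent $1$, and so it is an entire function.

The solution that decays at $+\infty$ behaves as $z^{E-1/2}e^{-z^2/2}$ throughout $|\arg z|\le\pi/2$ [17]. The corresponding statement holds in the left half-plane. By Liouville's theorem, $e^{z^2/2}\phi$ is a polynomial of some degree $n\ge1$, and $E=n+\frac12$. Writing $\phi=(z-z_0)v$ with $v=\sum_{k<n}v_kh_k$, the eigenvalue equation becomes

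$$(k-n)\,[(z-z_0)v]_k+\lambda v_k=0\qquad(k<n).$$

This is $Jv=z_0v$. Conversely, each eigenvector of $J$ gives a dark state.

Polynomial solutions for oscillator-plus-Coulomb potentials are well known [18]; the argument shows that here there are no other dark states. Physically, these states are relatives of the zero-width resonances of molecular photodissociation [19].

The trap thus empties completely, except at the detunings given by (6). The case $n=1$ is $z_0=-\lambda$, that is,

$$\Delta_{\rm d}=\frac{G^2}{2}-2\Omega^2,\qquad\phi=(z+\lambda)e^{-z^2/2},\qquad N(\infty)\ge\frac{2\lambda^2}{1+2\lambda^2}.\tag{7}$$

Equality holds unless a second dark state exists at the same parameters. A purely absorbing sheet would give $N(\infty)=0$ at every detuning, because its dark states are excited oscillator states and hence orthogonal to $h_0$.

The width of this dark resonance can also be calculated. Put $z_0=-\lambda+\epsilon$, $\gamma=e^{-z^2/2}$ and $d=(z-z_0)\gamma$, so that $(L-\frac32)d=\epsilon\gamma$. Let $\phi=d+O(\epsilon)$ be the perturbed eigenstate, with energy $E$. Green's identity on $z>z_0$ gives

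$$(E-\tfrac32)\int_{z_0}^\infty d\,\phi\;dz-\epsilon\int_{z_0}^\infty\gamma\,\phi\;dz=-\tfrac12d'(z_0)\phi(z_0).$$

On the whole line the right-hand side is absent, so $E-\frac32=2\lambda\epsilon/(1+2\lambda^2)+O(\epsilon^2)$. When this is inserted, the error functions cancel and

$$\phi(z_0)=\frac{\epsilon\, e^{-\lambda^2/2}}{1+2\lambda^2}+O(\epsilon^2).$$

By (4), the state decays at the rate

$$\Gamma=\frac{4\sqrt\pi\,\lambda e^{-\lambda^2}}{(1+2\lambda^2)^3}\,\epsilon^2+O(\epsilon^3).\tag{8}$$

We now include the interaction. *In the 1D model, for every $U>0$ and $\lambda>0$, there is a $z_0<0$ at which (3) has a normalized stationary solution.* It is a dark soliton whose only node lies at the resonance.

For the proof, fix $z_0$ and minimize

$$\int\Big[\tfrac12\phi'^2+\Big(\frac{z^2}2+\frac{\lambda}{z-z_0}\Big)\phi^2+\frac U2\phi^4\Big]dz$$

over normalized $\phi\ge0$ with $\phi(z_0)=0$. By Hardy's inequality, the kinetic and Coulomb terms together are at least $-2\lambda^2$, and a minimizer exists. It is unique because the functional is strictly convex in $\phi^2$.

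The minimizer solves the stationary GPE on both sides of $z_0$ with a common chemical potential $\mu$. Let $s_\pm\ge0$ be the moduli of its slopes at $z_0\pm0$. A slope vanishes only if $\phi\equiv0$ on that side. Uniqueness and compactness make $\phi$ and $\mu$ continuous in $z_0$, and the equation then makes $s_\pm$ continuous as well.

For large $|z_0|$, a fixed trial function shows that $\mu$ stays bounded. A nonzero solution on the side facing away from the trap center would require $\mu\ge z_0^2/2-2\lambda^2$. Hence $s_+-s_-$ is negative for $z_0\to\infty$ and positive for $z_0\to-\infty$. At some $z_0$ we have $s_+=s_->0$, and reversing the sign of $\phi$ on one side gives the required solution.

To see that $z_0<0$, set $f_\pm(\xi)=|\phi(z_0\pm\xi)|$. Then

$$(f_+'f_--f_+f_-')'=2f_+f_-\big[2z_0\xi+2\lambda/\xi+U(f_+^2-f_-^2)\big].$$

The Wronskian starts from zero and is positive for small $\xi$, so $f_+/f_-$ grows from $1$. For $z_0\ge0$, both would keep growing, which contradicts the decay at infinity.

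In 3D the situation is different: *the interaction destroys the dark state (7) at first order in $U$.* Take $z_0=-\lambda$ and consider an excited even transverse mode with excitation energy $\nu$. Its first-order amplitude is

$$\phi_\nu=-Uc_\nu(\tilde L+\nu)^{-1}d^3,\qquad\tilde L=L-\tfrac32 .$$

The overlap $c_\nu$ of this mode with the cubed transverse Gaussian is nonzero. A shift of $z_0$ of order $U$ does not affect $\phi_\nu$. With $\xi=z+\lambda$ and $s=e^{-\lambda^2/2}$, we have

$$d^3=s^3(\xi^3+3\lambda\xi^4+\dots),\qquad\tilde Ld^3=-s^3(3\xi+17\lambda\xi^2+\dots),\qquad\tilde L^2d^3=14\lambda s^3+O(\xi).$$

We now use

$$(\tilde L+\nu)^{-1}=\nu^{-1}-\nu^{-2}\tilde L+\nu^{-2}(\tilde L+\nu)^{-1}\tilde L^2$$

and the strong convergence $\nu(\tilde L+\nu)^{-1}\to1$ on the form domain. For large $\nu$ this gives

$$\phi_\nu(z_0)=-14U\lambda s^3c_\nu\nu^{-3}\,(1+o(1))\ne0 .$$

The wavefunction therefore cannot vanish on the whole resonance plane.

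Finally, we compare with [4], where $G\approx16.1$ and the center of the cloud corresponds to $\Delta\approx130$. The bump was found near $\Delta=120$ for $\Omega=2.4$, that is, $\lambda\approx0.72$. Equation (7) has no adjustable parameter and gives $\Delta_{\rm d}\approx118$. The weight of the dark state is $0.51$ at this coupling, but only $0.04$ at the weaker coupling $\Omega=1.1$ of [4]. For large $\lambda$, the resonance moves out of the cloud. A bump is thus expected only at intermediate couplings, as reported, and it should be more pronounced in a 1D calculation than in an experiment.

This identification is an interpretation, not a theorem. The sag in [4] is only moderately large, and the ideal-gas formula can apply only after most of the atoms have left.

## III. Conclusions and outlook

For large sag, the three coupled GPEs of an $F=1$ atom laser reduce to the single equation (3), at every value of $\lambda$. The rf field acts as an absorbing Coulomb singularity. For the ideal gas, Eqs. (5) and (6) give the final yield exactly. Dark states survive the interaction in 1D, whereas in 3D the lowest one starts to leak.

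Several questions remain. We have not derived a rate of convergence in $G$, excluded a finite $T_*$ for $U>0$, or studied the stability of the nonlinear dark states. The long-time results refer to (3), so the limit $G\to\infty$ is taken first. The $F=2$ manifold is not covered, because its $m=1$ atoms remain trapped and return to the condensate. Experimentally, (7) and (8) could be tested with a weakly interacting gas in a shallow trap.

## Appendix: Proof of the theorem

We move the origin of $z$ to the resonance and write $p=-i\partial_z$, $\psi=(a,u)$, $u=(b,c)$ and $e=(1,0)$. The linear part of (1) is $H_\perp+H$, where $H_\perp=-\frac12\nabla_\perp^2-mV_\perp$ and

$$H\psi=\big(\tfrac12p^2a+V_za+\kappa b,\ Bu+\kappa ae\big),\qquad B=\tfrac12p^2-K,\qquad K=\begin{pmatrix}Gz&-\kappa\\-\kappa&2Gz+V_z\end{pmatrix},$$

with $V_z=(z+z_0)^2/2$. The operator $H$ is self-adjoint.

Functions of $z$ take values in the transverse $L^2$ space. In steps 1-3 and under integrals over $p$, the norm of that space is written $|\cdot|$. We use $\|\cdot\|$ for the norm of $L^2(\mathbb R^3)$ and set $\|f\|_\infty=\sup_z|f(z)|$. A hat denotes the Fourier transform in $z$. Constants in $\lesssim$ do not depend on $G$, which is large. For the 1D or two-level model, omit the transverse variables or $c$.

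**1. Two elementary bounds.** Let $\Pi_0$ project on $|H|<2$, and let $\Pi_j$ project on $2^j\le|H|<2^{j+1}$ for $j\ge1$. The propagator kernel of each uncoupled channel is bounded by $|2\pi\sin t|^{-1/2}$. Its resolvent at $i\sigma$, $\sigma\ge1$, therefore has $L^2\to L^\infty$ norm $\lesssim\sigma^{-3/4}$. Taking $\sigma=\kappa+2^j$ gives

$$\|\Pi_jf\|_\infty\lesssim(\kappa+2^j)^{1/4}\|\Pi_jf\|.\tag{A1}$$

Let $\chi(z)$ be a smooth function of $z/G$ that equals $0$ for $z\le-G/2$ and $1$ for $z\ge-G/3$. On $[-2G/3,-G/4]$ the potential matrix is $\gtrsim G^2$. Test $Hf$ against $f$ times a squared cutoff to this interval. On the support of $\chi'$, this bounds the $L^2$ norms of $f'$ and $Gf$ by $CG^{-1}(\|f\|+\|Hf\|)$. Hence

$$\|[H,\chi]f\|\lesssim G^{-2}(\|f\|+\|Hf\|).\tag{A2}$$

**2. A commutator estimate.** This step uses the Kato-Putnam method [20]. Choose a real Schwartz function $g$ with $|g|\ge1$ on $[-1,1]$ and with Fourier transform supported in $[-1,1]$. Set $g_q=g(p-q)$ and $F_q=-\int_p^\infty g(p'-q)^2dp'$. Since $K$ is quadratic in $z$, we have exactly $i[B,F_q]=g_qK'g_q$.

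The operator $g_q$ enlarges supports in $z$ by at most $1$, and $K'\ge G$ for $z\ge-G/2-1$. Thus, if $u$ vanishes for $z<-G/2$,

$$\langle u,i[B,F_q]u\rangle\ge G\int_{|p-q|\le1}|\hat u|^2dp .\tag{A3}$$

Now let $f=(a,u)$ vanish for $z<-G/2$. By density we may take it smooth and compactly supported. Write $h=Hf$ and $Q=\|f\|(\|f\|+\|h\|)$, and let $w^2$ be the supremum over $q$ of the right-hand side of (A3). Summing over unit momentum intervals gives

$$\kappa\int|\hat a||\hat b|\,dp\lesssim w\,(\|a\|\,\|a\|_{H^1_z})^{1/2}.$$

Insert $Bu=h_u-\kappa ae$ into (A3). This yields $w^2\lesssim Q+\|a\|\|a\|_{H^1_z}$. Testing the first component of $Hf=h$ against $a$ gives the same bound for $\|a'\|^2+\|za\|^2$. Therefore

$$\|a'\|^2+\|za\|^2+w^2\lesssim Q.\tag{A4}$$

**3. The density of the beam.** Let $l=G^{-1/3}$. For the same $f$, we claim that

$$\|u\|_\infty^2\lesssim lQ\ln G+\|h\|^2/G .\tag{A5}$$

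Let $\vartheta$ be a smooth function of $z/l$ that equals $1$ for $z\le2l$ and $0$ for $z\ge3l$. Set $\theta=\vartheta^2$ and

$$Y^2=\|(\theta u)'\|^2+G\int(|z|+l)|\theta u|^2dz .$$

On $[-G/2,3l]$ we have $-K+Cl^{-2}\gtrsim G(|z|+l)$. Testing $Bu=h_u-\kappa ae$ against $\theta^2u$ thus gives

$$Y^2\lesssim l^{-2}\|\vartheta u\|^2+lY\|h\|+Y\Big(\int\frac{|a|^2\,dz}{|z|+l}\Big)^{1/2}.$$

Here $\|\vartheta u\|^2=\langle\theta u,u\rangle\lesssim Y\|(l^{-1}+ip)^{-1}u\|\lesssim l^2Yw$. The last integral is $\lesssim Q\ln G$ by (A4). Hence $Y^2\lesssim Q\ln G+l^2\|h\|^2$. Since $\|\theta u\|_\infty^2\lesssim lY^2$, this proves (A5) for $z\le2l$.

For $z\ge l$ we have $K\ge Gz/2$ and $K'\ge G$. We use a matrix version of Sonin's function [21],

$$S=|u|^2+\tfrac12\langle u',K^{-1}u'\rangle .$$

There is a $z_1\in[l,2l]$ with $|u'(z_1)|^2\le Y^2/l$, and hence $S(z_1)\lesssim lY^2$. With $v=K^{-1}u'$,

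$$S'=-2\,{\rm Re}\langle h_u-\kappa ae,v\rangle-\tfrac12\langle v,K'v\rangle\le\frac{2|h|^2}{G}+2\kappa\,{\rm Re}\langle K^{-1}ea,u'\rangle .$$

Integrate from $z_1$ to $z$, treating the last term by parts. We have $\|K^{-1}\|\le2/(Gz)$. Because $(K^{-1})'\le0$, we also have $\int_{z_1}^\infty\|(K^{-1})'\|dz\le{\rm tr}\,K^{-1}(z_1)\lesssim l^2$. The last term therefore contributes at most

$$C\kappa l^2\|a\|_{H^1_z}\|u\|_\infty\lesssim(lQ)^{1/2}\|u\|_\infty .$$

Absorbing the factor $\|u\|_\infty$ proves (A5).

**4. Uniform bounds on the solution.** Fix $T$ and $M>\|\varphi_0\|_{L^\infty}$. Let $T_G\le T$ be the largest time up to which $|\psi|\le M$ pointwise. By standard local theory, (1) has a smooth, rapidly decreasing solution as long as it stays bounded. All estimates below hold on $[0,T_G]$, with constants that may depend on $M$ and $T$.

The operator $A=1-\nabla_\perp^2+x^2+y^2$ commutes with $H$. Its commutator with $H_\perp$ is again quadratic. Moser's product inequality in the transverse plane and Gronwall's lemma then give $\|A^5\psi\|\lesssim1$. In particular, $\|i\partial_t\psi-H\psi\|\lesssim1$.

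For $j\ge1$, apply (A2) and (A4) to $\chi f$, where $f=H^{-1}\Pi_j\psi(0)$. As $\kappa\|(1-\chi)\varphi_0\|\lesssim1$,

$$\|\Pi_j\psi(0)\|^2=\langle H\psi(0),f\rangle\lesssim\|f\|+w(\chi f)\lesssim2^{j/2}\|f\| .$$

Thus $\|\Pi_j\psi(0)\|\lesssim2^{-j/2}$. It follows that $\|(e^{-i\tau H}-1)\psi(0)\|\lesssim\tau^{1/2}$ for $\tau\le1$.

Equation (1) is autonomous, so $\psi(t+\tau)$ is also a solution. The $L^2$ distance between two bounded solutions grows at most like $e^{CUM^2t}$. Consequently,

$$\|\psi(t+\tau)-\psi(t)\|\lesssim\tau^{1/2},\qquad\|\partial_t\psi\|+\|H\psi\|\lesssim G^{1/2}.$$

By Duhamel's formula, $\|(e^{i\tau H}-1)\psi(t)\|\lesssim\tau^{1/2}$. (Compare $\psi(t)$ with $\psi(t-\tau)$ if $t\ge\tau$, and with $\psi(0)$ otherwise.) Choosing $\tau=2^{-j}$ and interpolating with the bound on $A^5\psi$ gives

$$\|\Pi_j\psi\|\lesssim2^{-j/2},\qquad\|A\Pi_j\psi\|\lesssim2^{-2j/5}.\tag{A6}$$

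We draw three conclusions, using $\|f\|_{L^\infty}\lesssim\|Af\|_\infty$.

(i) Apply (A5) to $\chi A\Pi_j\psi$ for $2^j\le G^{2/3}$, and use (A1) for larger $j$. Summation gives $\|\chi u\|_{L^\infty}\lesssim G^{-1/10}(\ln G)^{3/2}\to0$.

(ii) Let $f=(1-\chi)\psi$. By (A2), $\|f\|\lesssim G^{-3/2}$ and $\|Hf\|\lesssim G^{1/2}$. Hence $\|\Pi_jf\|\lesssim G^{-1/2}2^{-j/2}$. Interpolation and (A1) give $\|f\|_{L^\infty}\lesssim G^{1/8-2/5}\to0$.

(iii) By (A4) and (A6), the first component of $\chi\Pi_j\psi$ is bounded in the domain of $H_0^{1/2}$ and is $O(2^{-j/2})$ in $L^2$. So $\chi a$ is bounded in the domain of $H_0^{s/2}$ for every $s<1$. Together with the Hölder bound in time, this makes it equicontinuous and precompact in $X$. The same is true in $L^\infty$, because

$$\|Af\|_\infty\lesssim\|Af\|_{H_z^{3/5}}\lesssim\|f\|_X^{4/5}\|A^5f\|^{1/5}.$$

In particular, $T_G$ stays away from zero. Along a subsequence, $T_G\to T'$ and $\chi a\to\varphi$ in $X\cap L^\infty$, uniformly in time.

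**5. The limit equation.** From now on, $a$ and $u$ stand for $\chi a$ and $\chi u$. By (i) and (A2),

$$i\partial_tu=(B+H_\perp)u+\kappa ae+r,\qquad\sup_t\|r\|\to0 .$$

Let $w_q^2=G\int dt\int_{|p-q|\le1}|\hat u|^2dp$ and $\bar w=\sup_qw_q$. We integrate $\partial_t\langle u,F_qu\rangle$ over time, using (A3), $F_q\le0$ and $u(0)=0$. This gives

$$w_q^2\le2\kappa\int dt\int|F_q||\hat a||\hat b|\,dp+o(1).$$

Since $a$ is bounded in $H_z^{3/4}$, the right-hand side is $\lesssim\bar w+o(1)$. Hence $\bar w\lesssim1$. Because $F_q$ decays rapidly for $p>q$, we also get $w_q^2\lesssim|q|^{-1/4}+o(1)$ for $q<-1$.

So $\hat c\to0$ locally in $p$. Along a further subsequence, $\kappa\hat b$ has a weak limit $\beta$, whose norm on $[q-1,q+1]$ vanishes as $q\to-\infty$. This expresses that no atoms arrive from below.

Multiply the equation for $\hat b$ by $\kappa/G$ and use $z=i\partial_p$. In the sense of distributions, only $i\partial_p\beta=\lambda\hat\varphi$ survives. The condition at $p=-\infty$ fixes

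$$\beta(p)=-i\lambda\int_{-\infty}^p\hat\varphi(p')\,dp' .$$

Since $1/(z+i0)=-i\int_0^\infty e^{isz}ds$, this is the Fourier transform of $\lambda\varphi/(z+i0)$. We can now pass to the limit in the equation for $a$, using test functions with compact support in $p$. The result is (3).

**6. Uniqueness and convergence.** For $W=1/(z+i0)$, the same Fourier representation gives

$$|\langle f_1,Wf_2\rangle|\le\int|\hat f_1|\,dp\int|\hat f_2|\,dp\lesssim\|f_1\|_X\|f_2\|_X,\qquad{\rm Im}\langle f,Wf\rangle=-\pi|f(0)|^2 .\tag{A7}$$

For a bounded solution of (3), $e^{itH_0}\varphi$ therefore lies in $X$ and has its time derivative in the dual space $X^*$. This justifies differentiating $L^2$ norms, and (4) follows.

For the difference $f$ of two such solutions, (A7) gives $\partial_t\|f\|^2\le CUM^2\|f\|^2$. The solution is therefore unique, and the limit does not depend on the subsequence.

If $T_G<T$, then $\|\psi(T_G)\|_{L^\infty}=M$. So $T_G=T$ for large $G$, unless $\|\varphi\|_{L^\infty}$ reaches $M$. Letting $M$ and $T$ grow gives the maximal solution, the criterion for $T_*$, and convergence for every $T<T_*$. For $U=0$ no constant depends on $M$, so $T_*=\infty$. This completes the proof.
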